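\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}

\begin{document}

\title{Electron Mass in a Strong Magnetic Field
in the Next-to-Leading Log Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In the Letter~\cite{KM} Kuznetsov and Mikheev obtained an equation for the
physical electron mass $m$ in a strong magnetic field. For $N$ fermions of equal
field-free mass $m_0$ it reads
\begin{eqnarray}
m=m_0+m\,\frac{\alpha_R}{2\pi}
\left(\ln\frac{\pi}{N\alpha_R}-\gamma_E\right)\ln\frac{eB}{m^2},
\label{eq:KM}
\end{eqnarray}
where $\alpha_R$ is the coupling renormalized by the field. It sums the rainbow
diagrams with a screened photon~\cite{KMO} and relies on replacing the exact
vertex by the bare one~\cite{GMS}. Later numerical work also used a truncated
set of Schwinger-Dyson equations~\cite{Wang}.

The authors of the Comment~\cite{Comment} replaced the bracket in
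Eq.~(\ref{eq:KM}) by an exponential integral. The Reply~\cite{Reply} objected
that this keeps only some of the terms $\sim\alpha^2\ln(eB/m^2)$, and asked for
a calculation of all of them without truncation. As far as we know, complete
results beyond the leading logarithms exist only at one loop and without
screening~\cite{Jancovici,Machet}.

Here we carry out this calculation for the physical mass, to all orders, with
vertex corrections and all Landau levels included. Put
\begin{eqnarray}
a=\frac{\alpha_B}{2\pi},\quad b=2Na,\quad \ell=\ln\frac1b,\quad
L=\ln\frac{2eB}{m^2},
\end{eqnarray}
where $\alpha_B$ is the coupling at the scale of the field, defined in
Eq.~(\ref{eq:alphaB}). We take $a\to0$ at fixed $N$, with $L\gg\ell$. The
leading-log approximation (LLA) keeps the terms $(aL)^n$. The next-to-leading
one (NLLA) adds all terms $a(aL)^n$. Any power of $\ell$ is allowed in both.
In units $eB=1$ we write, for transverse momenta, $x_k=k^2/2$,
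$\int_k=\int d^2k/2\pi$ and $k\wedge q=k_1q_2-k_2q_1$. Our result in the NLLA is
\begin{eqnarray}
\ln\frac{m}{\bar m}=\int_0^{aL}\!\!dt\int_q\frac{g_q(t)}{1+bg_q(t)}
+a\Big(C_1-\frac{\ell^2-\gamma_E^2}{2}\Big).
\label{eq:main}
\end{eqnarray}
Here $\bar m$ is the field-free $\overline{\rm MS}$ mass at $\mu^2=2eB$, which
follows from $m_0$ by the standard two-loop running. The function $g$ obeys,
with $p=q-k$,
\begin{eqnarray}
\partial_tg_q&=&\int_k(1-\cos k\wedge q)\Big[(1+bg_q)\,g_kg_p
\nonumber\\
&&\qquad-\,b\,(g_p+g_q)\,\frac{g_k^2}{1+bg_k}\Big],
\label{eq:flow}\\
g_q(0)&=&\frac{e^{-x_q}}{x_q}\big\{1+NaP(x_q)
\nonumber\\
&&\qquad+\,2a[F(x_q)-F(0)]\big\}+aK(q).
\label{eq:init}
\end{eqnarray}
The functions $F$, $K$, $P$ and the number $C_1$ do not depend on $a$ or $N$.
They are given in Eqs.~(\ref{eq:F}), (\ref{eq:K}), (\ref{eq:P}) and
(\ref{eq:C1}). The first terms are
\begin{eqnarray}
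\ln\frac{m}{\bar m}&=&a\Big[(\ell-\gamma_E)L-\frac{\ell^2-\gamma_E^2}{2}+C_1\Big]
\nonumber\\
&&+\,a^2\Big[\frac{\pi^2}{24}L^2+(4N\ell+C_2)L\Big]+\dots,
\label{eq:two}
\end{eqnarray}
with $C_2$ given in Eq.~(\ref{eq:C2}).

The derivation uses the usual separation of scales in perturbation theory. The
logarithm $L$ comes from electrons on the lowest Landau level (LLL) with small
longitudinal momenta. We therefore need their interaction to one loop, its
running and that of the mass to two loops, and the non-logarithmic one-loop part
of the mass. An effective LLL theory was used in Refs.~\cite{Hong,HIO}. The
leading term of Eq.~(\ref{eq:flow}) is the parquet equation known for metals in
the quantum limit~\cite{Abrikosov,Brazovskii,Yakovenko,Manoj}.

We start with the interaction, for which the mass can be set to zero. We use
the Euclidean Feynman gauge. By $B$ we mean the actual mean field, so tadpoles
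do not appear. Let $z=(p_4+ip_3)/\sqrt2$ and $y=|z|^2$ describe a longitudinal
momentum. Let $\hat a^\dagger$ raise the Landau level and
$\hat n=\hat a^\dagger\hat a$. In the spin basis $\uparrow,\downarrow$, and up
to a constant factor, the right-handed (R) electron has the inverse propagator
$w$ and the propagator $G$,
\begin{eqnarray}
w=\begin{pmatrix}z&i\hat a^\dagger\\ i\hat a&\bar z\end{pmatrix},\quad
G=\begin{pmatrix}y+\hat n&0\\0&y+\hat n+1\end{pmatrix}^{\!-1}\!w^\dagger .
\end{eqnarray}
The left-handed (L) one has $w^\dagger$ and $G^\dagger$. The LLL is the state
$\uparrow$, $n=0$.

A transverse plane wave is $e_k=T_k\exp(\kappa\hat a^\dagger-\bar\kappa\hat a)$,
with $|\kappa|^2=x_k$. The operators $T_k$ act on the guiding center, and
$T_kT_p=e^{ik\wedge p/2}\,T_{k+p}$. A photon changes $w$ to $w-V$, where $V$
carries the matrix $\sigma_\mu=(i\vec\sigma,1)$. On an L line it carries
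$\bar\sigma_\mu=\sigma_\mu^\dagger$. A photon line gives
$(a/2)\int dy\int_k(x_k+y)^{-1}$, averaged over the phase of $z$. The spin
algebra reduces to
\begin{eqnarray}
(\sigma_\mu)_{\alpha\beta}(\bar\sigma_\mu)_{\gamma\delta}
=2\delta_{\alpha\delta}\delta_{\gamma\beta},\quad
(\sigma_\mu X\sigma_\mu)_{\uparrow\uparrow}=-2X_{\downarrow\downarrow}.
\label{eq:fierz}
\end{eqnarray}

Chiral symmetry and boosts along the field allow one type of marginal
interaction on the LLL. It couples the flavor-singlet R and L currents, and we
write it as $a\int_qg_q\,T_q\otimes T_{-q}$. One-photon exchange gives
$g_q=e^{-x_q}/x_q$. There are three one-loop corrections.

The first comes from the vertex. By Eq.~(\ref{eq:fierz}) the exchanged photon
enters the R line with the projector on $\uparrow$, and the correction is
\begin{eqnarray}
&&-a\int\! dy\int_k
\frac{\langle0|e_kG_{\downarrow\uparrow}e_qG_{\uparrow\downarrow}e_{-k}|0\rangle}
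{x_k+y}
\nonumber\\
&&\qquad\equiv aF(x_q)\,e^{-x_q/2}\,T_q .
\end{eqnarray}
Write $(y+\hat n+1)^{-1}=\int ds\,e^{-sy}r^{\hat n+1}$ with $r=e^{-s}$, and
$(x_k+y)^{-1}=\int du\,e^{-u(x_k+y)}$. All proper times $s,u$ run from $0$ to
$\infty$. Let $\chi$ be the value of $\kappa$ for the momentum $q$. Coherent
states give
\begin{eqnarray}
&&\langle0|e_k\,r_1^{\hat n}\hat a\,e_q\,\hat a^\dagger r_2^{\hat n}e_{-k}|0\rangle
\nonumber\\
&&\quad=e^{-x_q/2}\,T_q\,[1-(\chi-r_2\kappa)(\bar\chi+r_1\bar\kappa)]
\nonumber\\
&&\qquad\times\,e^{-(1-r_1r_2)x_k+(1-r_1)\bar\kappa\chi-(1-r_2)\kappa\bar\chi}.
\end{eqnarray}
The integral over $\kappa$ is Gaussian, and with $c=1+u-r_1r_2$ we find
\begin{eqnarray}
F(x)&=&\int d\nu\,(1+u-\beta x)\,e^{-\tau x},
\label{eq:F}\\
d\nu&=&\frac{r_1r_2\,du\,ds_1ds_2}{(u+s_1+s_2)\,c^2},\quad
\tau=\frac{(1-r_1)(1-r_2)}{c},
\nonumber\\
\beta&=&(1+u-r_1)(1+u-r_2)/c .
\nonumber
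\end{eqnarray}

The self-energy involves $G_{\downarrow\downarrow}$ only. Define
$I_n(y)=\int_0^\infty dx\,e^{-x}x^n/[n!\,(x+y)]$ and regulate the photon
by the Pauli-Villars method. The term linear in the external momentum is
\begin{eqnarray}
Z_2^{-1}-1&=&-a\sum_n\int dy\,\frac{y\,I_n'(y)}{y+n+1}
\nonumber\\
&=&a\sum_n\int dy\,\frac{(n+1)I_n(y)}{(y+n+1)^2}=aF(0),
\label{eq:Z}
\end{eqnarray}
as the Ward identity requires. Each of the two lines thus contributes the
finite factor $1+a[F(x_q)-F(0)]$.

The second correction is the exchange of two photons $k$ and $p$, with $k+p=q$.
If they meet the two lines in opposite order, Eq.~(\ref{eq:fierz}) gives
$4G_{\alpha\beta}\otimes G^\dagger_{\beta\alpha}$. If they meet them in the same
order, it gives $4G_{\uparrow\uparrow}(z)\otimes G^\dagger_{\uparrow\uparrow}(-z)$.
With $\omega=\bar\kappa_k\kappa_p$, so that $\omega-\bar\omega=ik\wedge p$, one has
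\begin{eqnarray}
\langle0|e_k\,r^{\hat n}e_p|0\rangle
=e^{-(x_k+x_p)/2+ik\wedge p/2-r\omega}\,T_q .
\end{eqnarray}
The two spin-flip terms carry the additional factors $x_k$ and $x_p$. Define
$\Phi_j=\int ds\,e^{-sy}r^je^{-r\omega}$. The two boxes then add
$a\int dy\int_kQ$ to $g_q$, where
\begin{eqnarray}
Q&=&\frac{e^{-x_k-x_p}}{(x_k+y)(x_p+y)}
\Big[\,y|\Phi_0|^2-y\,e^{ik\wedge p}\,\Phi_0^2
\nonumber\\
&&\qquad+\,(y+x_k+x_p)|\Phi_1|^2\Big].
\label{eq:Q}
\end{eqnarray}
The imaginary part is odd under $k\leftrightarrow p$ and drops out. At small
$y$ we have $\Phi_0\simeq1/y$, so the integral is logarithmic. We define the
running coupling at $t=a\xi$ by cutting it off at $y=e^{-\xi}$. The coefficient
of $\xi$ is the leading term of Eq.~(\ref{eq:flow}), and the remainder is
\begin{eqnarray}
K(q)&=&\int_k\int_0^\infty\!dy\,\Big[{\rm Re}\,Q
\nonumber\\
&&-\,\theta(1-y)\,\frac{e^{-x_k-x_p}(1-\cos k\wedge p)}{y\,x_kx_p}\Big].
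\label{eq:K}
\end{eqnarray}

The third correction is the vacuum polarization, which we take from
Tsai~\cite{Tsai}. At small longitudinal momentum it consists of the LLL bubble,
treated below, and a part that multiplies the photon denominator by
$1-NaP(x)$, where
\begin{eqnarray}
P(x)&=&\int\frac{ds}{s}\int_0^1\!dv\,{\cal N}_0\,(1-e^{-\rho x}),
\label{eq:P}\\
{\cal N}_0&=&s\,(\cosh vs-v\coth s\,\sinh vs)/\sinh s,
\nonumber\\
\rho&=&(\cosh s-\cosh vs)/\sinh s .
\nonumber
\end{eqnarray}
The value at $x=0$ has been absorbed into the charge. One has
$\int_0^1{\cal N}_0\,dv=s^{-1}\coth s-\sinh^{-2}s$. Its integral with
$s^{\epsilon-1}ds$ is $\frac23[\Gamma(\epsilon)+f_0]+O(\epsilon)$, where
$f_0=\frac12-\ln2-12\zeta'(-1)=1.792$ is the constant quoted in the
Reply~\cite{Reply}. In terms of the $\overline{\rm MS}$ coupling, therefore,
\begin{eqnarray}
\frac1{\alpha_B}=\frac1{\bar\alpha(\mu^2=eB)}+\frac{Nf_0}{3\pi}.
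\label{eq:alphaB}
\end{eqnarray}
This completes Eq.~(\ref{eq:init}).

We turn to the running. In the $(3,4)$ plane, the LLL bubble changes $g$ to
$g/(1+bg)$ for the polarization orthogonal to the momentum and leaves the other
polarization unchanged. Half the sum of the two is the R--L exchange. Half the
difference, with a phase factor, is the exchange between equal chiralities.
Multiplied by $Na$, they are
\begin{eqnarray}
{\cal A}=\frac{\lambda}{1-\lambda^2},\quad
{\cal B}=\frac{\lambda^2}{1-\lambda^2},\quad
\lambda=\frac{bg}{2+bg}.
\label{eq:AB}
\end{eqnarray}
These are the chains with an even and an odd number of bubbles in a theory whose
only vertex is the R--L coupling $\lambda_q$. We work with that theory.

If the $T_k$ commuted, the theory could be solved as in the Schwinger
model~\cite{Schwinger}. Write
$eA_\mu=\partial_\mu\vartheta+\epsilon_{\mu\nu}\partial_\nu\phi$. The fermions
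decouple, $\phi$ is Gaussian, and the mass operator acquires the factor
$e^{\pm2\phi}$. The coupling then does not run, and one screened photon gives
the exact running of the mass:
\begin{eqnarray}
\frac{d\ln m}{d\xi}=a\int_k\frac{g_k}{1+bg_k}
=\frac1N\int_k({\cal A}_k-{\cal B}_k).
\label{eq:abel}
\end{eqnarray}
In the last form ${\cal A}$ is the exchange across the mass vertex, and each of
the two legs supplies $-{\cal B}/2$.

All corrections to this solution contain commutators of the $T_k$, and they can
be counted as follows. The lines (\ref{eq:AB}) are $O(a)$ or smaller for hard
momenta, $x_k\sim1$. They are $O(1)$ for soft momenta, $x_k\sim b$, which occupy
an area $\sim b$. Each transverse integration thus costs a factor $a$. A
commutator with a soft line costs a further factor $1-\cos k\wedge q=O(x_k)$.
So one soft line changes $\partial_\xi\ln\lambda_q$ by $O(a^2\ell)$, and its
commutators change Eq.~(\ref{eq:abel}) only at order $a^3$. The NLLA therefore
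needs the flow through cubic order, with the bubbles summed on a soft line. It
also needs the commutator term of second order in Eq.~(\ref{eq:abel}).

A cubic term with a closed fermion loop can only be a ${\cal B}$ line that
begins and ends on the same electron. By Eq.~(\ref{eq:abel}) the two legs of
that electron give $-\int_k{\cal B}_k/N$. The Ward identity fixes the vertex
correction to be the opposite quantity, times the phase $\cos k\wedge q$ that
comes from $T_kT_qT_{-k}$. Adding the boxes, and counting both electrons, we
obtain
\begin{eqnarray}
\partial_\xi\lambda_q=\frac1N\int_k(1-\cos k\wedge q)
({\cal A}_k{\cal A}_p-2\lambda_q{\cal B}_k).
\label{eq:lam}
\end{eqnarray}

The cubic term without closed loops vanishes. It arises when three currents
merge into one on each line. The singular terms in a product of currents are
then commutators, so each line gives a double commutator. The Jacobi identity
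leaves one way to pair these with three identical couplings. The coefficient of
this structure is a number independent of the algebra and of the couplings. For
an isotropic $SU(n)$ coupling the term would be $\propto n^2\lambda^3$ and would
survive at $n\to\infty$. In that limit only the ladder remains, and its flow is
exactly quadratic. The two-loop coefficient for a single coupling does not
depend on the scheme, so the number is zero. Moving the cutoff that defines
$\lambda$ only shifts $\xi$ and does not alter Eq.~(\ref{eq:lam}).

As a check, the known flow of anisotropic current-current
couplings~\cite{GLM,SS} has, in place of the last bracket of
Eq.~(\ref{eq:lam}), the expression
\[
\frac{(\lambda_k-\lambda_q\lambda_p)(\lambda_p-\lambda_q\lambda_k)}
{(1-\lambda_k^2)(1-\lambda_p^2)} .
\]
After symmetrization in $k,p$ it differs from ours by
$\lambda_q^2{\cal A}_k{\cal A}_p-2\lambda_q{\cal B}_k{\cal B}_p$, which is
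beyond the NLLA.

Now substitute Eq.~(\ref{eq:AB}) into Eq.~(\ref{eq:lam}), using
${\cal A}=bg/2-{\cal B}$ and ${\cal B}=b^2g^2/[4(1+bg)]$. Dropping terms of the
same higher order gives Eq.~(\ref{eq:flow}). Its accuracy at soft $q$ is
immaterial. There $g_q$ changes only by $O(b\ell)$, on an area $\sim b$.

It remains to find the commutator term in Eq.~(\ref{eq:abel}), together with any
correction linear in $g(aL)$ at the scale of the mass. Both are fixed by the
term linear in $L$ in the two-loop mass operator. The only LLL diagram of this
order that contains a commutator is the crossed one. After the commuting theory
is subtracted, it has the weight $\cos k\wedge p-1$.

In two dimensions $\gamma_\mu X\gamma_\mu=0$ for an odd product $X$ of gamma
matrices. So the mass stands either in both outer propagators or in the middle
one. The first case converges even for a contact interaction and gives no
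logarithm. In the second, let $z_2$ be the middle momentum and put
$\tilde m^2=e^{-L}$. For $\tilde m^2\ll y_2\ll1$ the inner loop is
\begin{eqnarray}
&&\int\frac{d^2z}{\pi}\,
\frac{1}{z(\bar z_2-\bar z)(x_k+|z|^2)(x_p+|z_2-z|^2)}
\nonumber\\
&&\qquad\simeq-\int_{y_2}^\infty\frac{dy}{y\,(x_k+y)(x_p+y)},
\label{eq:inner}
\end{eqnarray}
because the angular average of $1/[z(\bar z_2-\bar z)]$ is $-\theta(y-y_2)/y$.
The corrections are powers of $y_2$ or of $\tilde m^2/y_2$, up to logarithms,
and give no $L$ in the outer loop $\int dy_2/(y_2+\tilde m^2)$. Also
\[
\int_0^1\frac{dy_2\,\ln(1/y_2)}{y_2+\tilde m^2}=\frac{L^2}{2}+O(1).
\]
The diagram therefore equals the LLL box, cut off at $y=e^{-\xi}$ and integrated
over $0<\xi<L$, with no other term linear in $L$. This is already contained in
the running $g$. Hence Eq.~(\ref{eq:abel}) holds unchanged, and its integral is
the first term of Eq.~(\ref{eq:main}).

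Equation~(\ref{eq:inner}) also shows that the vertex cannot be replaced by the
bare one even in the LLA. The crossed diagram is of order $a^2L^2$, whereas
Eq.~(43) of Ref.~\cite{GMS} assigns it a single power of $L$. Its sign and size
can be tested without screening, where Eq.~(\ref{eq:inner}) gives
$-a^2L^4/12$. Added to the rainbow term $5a^2L^4/24$ of Ref.~\cite{GS}, this
gives $a^2L^4/8$. That is the value required by the exact commuting solution,
and it agrees with the exponential form found by Loskutov and
Skobelev~\cite{LS81}. They also introduced the photon mass into this
problem~\cite{LS83}.

The constant in Eq.~(\ref{eq:main}) follows from the one-loop mass operator with
the screened photon. Its screening part comes from soft momenta, so its
dependence on $t$ is beyond our accuracy. On the mass shell the polarization
along the momentum drops out, and the LLL contribution to $\delta m/m$ is
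\begin{eqnarray}
a\int_0^\infty\!d\eta\int_0^\infty\!\frac{dx\,e^{-x}}{x+y+be^{-x}W},
\quad W=1-\frac{\eta}{\sinh\eta}.
\label{eq:one}
\end{eqnarray}
Here $y=4\tilde m^2\sinh^2(\eta/2)$, and $-W$ is the massive bubble $H$ of the
Letter~\cite{KM}. Up to $O(b\ell)$, the inner integral is $\ell-\gamma_E-\ln W$
for $y\ll b$, and $e^yE_1(y)-\ln(1+b/y)$ for $y\gg\tilde m^2$. The Mellin
transform of $e^yE_1(y)$ is $\pi\Gamma(s)/\sin\pi s$. Joining the two regions,
we find that the double integral equals
\[
(\ell-\gamma_E)L-\frac{\ell^2-\gamma_E^2}{2}+\frac{\pi^2}{12}
-\int_0^\infty\!d\eta\,\ln W .
\]

The other Landau levels, together with Eq.~(\ref{eq:Z}), add
\begin{eqnarray}
a\sum_n\int\! dy\,I_n\Big[\frac{1-\delta_{n0}}{y+n}+\frac1{y+n+1}
-\frac{n+1}{(y+n+1)^2}\Big].
\nonumber
\end{eqnarray}
We sum over $n$ using $I_n=\int du\,e^{-uy}(1+u)^{-n-1}$. A Pauli-Villars photon
of mass squared $2\Lambda$ inserts the factor $1-e^{-u\Lambda}$. The result is
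$a(\frac32\ln\Lambda-\frac54+h)$ where, with $S=u+s$ and $d=1+u-r$,
\begin{eqnarray}
h&=&\int\frac{du\,ds}{S}\Big[\frac{r\,(2+u)}{(1+u)\,d}-\frac{sr(1+u)}{d^2}
\nonumber\\
&&\qquad\qquad-\,e^{-S}\Big(\frac2S-\frac{s}{S^2}\Big)\Big].
\end{eqnarray}
In this regularization the bare mass is
$\bar m[1+a(\frac54-\frac32\ln\Lambda)]$. Therefore
\begin{eqnarray}
C_1=\frac{\pi^2}{12}+h-\int_0^\infty\!d\eta\,
\ln\Big(1-\frac{\eta}{\sinh\eta}\Big),
\label{eq:C1}
\end{eqnarray}
and Eq.~(\ref{eq:main}) is established. As a check, at $b=0$
Eq.~(\ref{eq:one}) equals $a[(L-\gamma_E)^2/2+7\pi^2/12]$. With
$\bar m=m_0[1-a(2+3L/2)]$ one recovers Jancovici's
formula~\cite{Jancovici},
$\delta m/m_0=(a/2)[(L-\gamma_E-3/2)^2+{\rm const}]$.

To obtain Eq.~(\ref{eq:two}) we expand Eq.~(\ref{eq:main}). The Mellin transform
$\int_0^\infty dx\,(xe^x)^{-s}=\Gamma(1-s)s^{s-1}$ gives
\begin{eqnarray}
\int_0^\infty\!\!\frac{dx}{xe^x+b}=\ell-\gamma_E
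+2b\Big(\ell-\gamma_E+\frac12-\ln2\Big)+\dots
\nonumber
\end{eqnarray}
At $t=0$ the leading term of Eq.~(\ref{eq:flow}) gives
\begin{eqnarray}
\partial_t\!\int_qg_q=\int\!\frac{dx\,dx'}{xx'}\,e^{-x-x'}
\big[1-J_0(2\sqrt{xx'})\big]=\frac{\pi^2}{12},
\nonumber
\end{eqnarray}
since the series of $J_0$ yields $\sum_{n\ge1}(-1)^{n-1}/n^2$. Integrating the
corrections in Eq.~(\ref{eq:init}) over $q$, we find
\begin{eqnarray}
C_2&=&N(2-4\gamma_E-4\ln2+c_P)+2c_F+c_K,
\label{eq:C2}\\
c_P&=&\int\frac{ds}{s}\int_0^1\!dv\,{\cal N}_0\ln(1+\rho),
\nonumber\\
c_F&=&-\int d\nu\,\Big[(1+u)\ln(1+\tau)+\frac{\beta}{1+\tau}\Big].
\nonumber
\end{eqnarray}
In $c_K=\int_qK$ the integrals over $k$ and $p$ become Gaussian once the photon
proper times $u_1,u_2$ are introduced. With $U=(1+u_1)(1+u_2)$ and now
$S=u_1+u_2+s_1+s_2$,
\begin{eqnarray}
c_K&=&-\int du_1du_2\,\frac{\gamma_E+\ln(u_1+u_2)}{U(U+1)}
\nonumber\\
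&&+\int\frac{du_1du_2ds_1ds_2}{S^2}
\Big[\frac{S\,r_1r_2(2+u_1+u_2)}{(U-r_1r_2)^2}
\nonumber\\
&&+\,\frac{1+r_1r_2}{U-r_1r_2}-\frac1{U+1-r_1-r_2}-\frac1{U(U+1)}\Big].
\nonumber
\end{eqnarray}
All these integrals converge. We have not evaluated them numerically.

Equation~(\ref{eq:two}) supplies the complete $\alpha^2\ln(eB/m^2)$ term. The
exponential integral of the Comment~\cite{Comment} would give
$2N(\ell-\gamma_E+1)$ in place of $4N\ell+C_2$, so it misses even the
coefficient of $\ell$. At leading order the $t^2$ term of $m/\bar m$ is
$(\ell-\gamma_E)^2/2+\pi^2/24$, while Eq.~(\ref{eq:KM}) has
$(\ell-\gamma_E)^2$.

We note also that the LLA series, about which the NLLA is a linear correction,
has a finite radius of convergence. All its coefficients $g^{(n)}_q$ are
nonnegative. Put $E(s,t)=\int_qg_q|q|e^{s|q|}$. Use
$1-\cos\theta\le3|\theta|/4$, $|k+p|\le|k|+|p|$, and the mean value $2/\pi$ of
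$|\sin\varphi|$. Then $E$ is majorized term by term by the solution of
$\partial_tE=(3/\pi)E\,\partial_sE$, that is, of
\[
E=E_0\Big(s+\frac{3tE}{\pi}\Big),\quad
E_0(s)=2\int_0^\infty\!dq\,e^{-q^2/2+sq}.
\]
At $s=0$ the iterations of this equation stay bounded if $3tE_0(1)\le\pi$, and
$E_0(1)<6.96$. Moreover $\partial_t\int_qg_q\le(3/2\pi)E(0,t)^2$. The series
therefore converges at least for $aL\le0.15$, which for the physical electron
includes all $L\lesssim100$.

In this range, and at weak coupling, the integrand of Eq.~(\ref{eq:main}) is
positive and finite. So $\bar m$ increases strictly with $m$, and the equation
has no second branch. For small enough $a$ the range contains the point
$aL=1/(\ell-\gamma_E)$, where Eq.~(\ref{eq:KM}) and the equation of the Comment
place the dynamical mass. There Eq.~(\ref{eq:main}) gives the finite ratio
$\ln(m/\bar m)=1+O(\ell^{-2})$, and the mass still depends on $m_0$.

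We have not calculated the dynamical mass at $m_0=0$. It requires following
Eq.~(\ref{eq:flow}) to the value of $t$ at which the coupling becomes strong.
Equations~(\ref{eq:flow}) and (\ref{eq:init}) provide the untruncated
next-to-leading input for that problem.

\end{document}
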